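\documentclass{amsart}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[]{All $e$-positive graphs with few branch vertices have bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maximum degree of a connected $e$-positive graph is bounded in terms of its number of vertices of degree at least $3$. We also prove that a graph is not $e$-positive once the edges at a vertex of degree at least $5$ are subdivided enough times, and that the number $5$ is optimal. Unlike the degree bounds of Dahlberg, She and van Willigenburg, of Zheng and of Tom, these results need no cut vertex, and they cannot be obtained from connected partitions.
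\end{abstract}
\maketitle

\section{Introduction}

Stanley~\cite{Sta95} attached to each graph $G$ its \emph{chromatic symmetric function}
\[
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ ranges over the proper colorings of $G$ by positive integers. One calls $G$ \emph{$e$-positive} if $X_G$ is a nonnegative combination of the elementary symmetric functions $e_\lambda$. Hikita~\cite{Hik24} proved that unit interval graphs are $e$-positive, which settled the Stanley--Stembridge conjecture~\cite{SS93}. Vailaya~\cite{Vai26} extended this to proper circular arc graphs.

On the negative side, a central question is how much an $e$-positive graph can branch. Dahlberg, She and van Willigenburg~\cite{DSv20} showed that deleting a vertex from a connected $e$-positive graph of order $n$ leaves at most $\log_2n+1$ components. Zheng~\cite{Zhe22} replaced this bound by $5$, and Tom~\cite{Tom24} by $4$. In particular, $e$-positive trees have maximum degree at most $4$. All three proofs rest on a criterion of Wolfgang~\cite{Wol97}, by which an $e$-positive connected graph splits into connected pieces of any prescribed orders. For trees with this splitting property, the degree bound $4$ goes back to Barth and Fournier~\cite{BF06}.

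This method stops at cut vertices. Baudon, Foucaud, Przyby{\l}o and Wo\'zniak~\cite{BFPW14} found that a graph with the splitting property may fall into arbitrarily many components when two vertices are deleted. One is thus led to ask whether $e$-positivity still limits branching when there is no cut vertex. The first test case is the family of \emph{generalized theta graphs}, which consist of two vertices joined by internally disjoint paths.

In this paper, we answer this question affirmatively for graphs with a bounded number of \emph{branch vertices}, that is, of vertices of degree at least $3$. We show that their degrees are bounded, however long or short the paths between them are. We also determine the largest degree that a vertex of an $e$-positive subdivision of a fixed graph can have when all edges at that vertex are arbitrarily long; it is $4$. Both proofs use finitely many colors with complex weights, and treat $X_G$ as a polynomial in $e_1$ alone. The degree of this polynomial stays bounded under subdivision. Our constants come from compactness and are not explicit. We do not settle the conjecture of~\cite{DSv20} that no tree with a vertex of degree $4$ is $e$-positive.

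The rest of the paper runs as follows. Section~\ref{sec:pre} collects earlier results and a transfer matrix formula. In Section~\ref{sec:main}, we prove the degree bound, see Theorem~\ref{thm:degree}. We then derive the result on long edges from a local balance condition, see Theorem~\ref{thm:balance} and Corollary~\ref{cor:five}, and we check that Wolfgang's criterion yields neither result, see Proposition~\ref{prop:AP}. Section~\ref{sec:conj} proposes the order of growth of the degree bound.

\section{Preliminary}\label{sec:pre}

Graphs are finite and simple. Multigraphs may have loops and parallel edges, and a loop adds $2$ to the degree. A \emph{subdivision} of a multigraph $H$ is a graph obtained by replacing each edge $\epsilon$ of $H$ with a path of some length $\ell(\epsilon)\ge1$, the path being closed if $\epsilon$ is a loop. A connected graph with a branch vertex is a subdivision of a unique multigraph with no vertex of degree $2$. We call the corresponding paths its \emph{segments}.

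A \emph{connected partition of type $\lambda$} of $G$ is a partition of $V(G)$ into sets of sizes $\lambda_1,\lambda_2,\dots$ that induce connected subgraphs. The criterion mentioned above is \cite[Proposition~1.3.3]{Wol97}.

\begin{proposition}[Wolfgang]\label{prop:Wol}
A connected $e$-positive graph of order $n$ has a connected partition of every type $\lambda\vdash n$.
\end{proposition}

The next result is a special case of the gluing theorem in~\cite{TV25}. We use it only to discuss sharpness.

\begin{proposition}[Tom and Vailaya]\label{prop:glue}
Identifying a vertex of a cycle with a vertex of another cycle, or of a complete graph, produces an $e$-positive graph.
\end{proposition}

Fix an integer $k\ge3$, and set $x_i=0$ for $i>k$. Write
\[
E(t)=\prod_{i=1}^k(1+x_it)=1+e_1t+\dots+e_kt^k.
\]
Then $X_G$ becomes a polynomial in the independent variables $e_1,\dots,e_k$, and its coefficients are nonnegative if $G$ is $e$-positive. Any complex values of $e_1,\dots,e_k$ come from complex values of $x_1,\dots,x_k$.

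We count colorings of paths by the transfer matrix method; see \cite{TV25,Vai26} for other uses of matrices in this subject. Let $A$ be the $k\times k$ matrix with $0$ on the diagonal and $1$ elsewhere, and put
\[
D=\operatorname{diag}(x_1,\dots,x_k),\qquad M=AD,\qquad K_\ell=M^{\ell-1}A\quad(\ell\ge1).
\]
The entry $K_\ell(i,j)$ enumerates the proper colorings of a path of length $\ell$ whose ends have colors $i$ and $j$, with weights on the inner vertices only. Hence a subdivision $G$ of $H$ satisfies
\begin{equation}\label{eq:transfer}
X_G=\sum_{\kappa\colon V(H)\to\{1,\dots,k\}}\ \prod_{v\in V(H)}x_{\kappa(v)}\prod_{\epsilon=uv\in E(H)}K_{\ell(\epsilon)}\bigl(\kappa(u),\kappa(v)\bigr).
\end{equation}
The matrix $I-tM$ is a rank one perturbation of $I+tD$, so that
\begin{equation}\label{eq:det}
\det(I-tM)=E(t)\biggl(1-\sum_{i=1}^k\frac{x_it}{1+x_it}\biggr)=E(t)-tE'(t)=1-\sum_{j=2}^k(j-1)e_jt^j.
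\end{equation}
This is the denominator in Stanley's generating function for paths \cite[Proposition~5.3]{Sta95}. What matters to us is that it does not contain $e_1$.

\section{Establishing the degree bounds}\label{sec:main}

By \eqref{eq:det}, the characteristic polynomial of $M$ is
\[
\chi(z)=z^k-\sum_{j=2}^k(j-1)e_jz^{k-j}.
\]
Let $\sum_{r=1}^ka_{\ell r}z^{r-1}$ be the remainder of $z^{\ell-1}$ modulo $\chi(z)$. The Cayley--Hamilton theorem gives
\begin{equation}\label{eq:CH}
K_\ell=\sum_{r=1}^ka_{\ell r}K_r,\qquad\text{where } a_{\ell r}\in\mathbb Z[e_2,\dots,e_k].
\end{equation}

\begin{lemma}\label{lem:deg}
Let $G$ be a subdivision of a connected multigraph $H$ with $m$ edges. Then $X_G(x_1,\dots,x_k)$ has degree at most $km+1$ in $e_1$.
\end{lemma}
\begin{proof}
Substitute \eqref{eq:CH} into \eqref{eq:transfer}. This writes $X_G$ as a $\mathbb Z[e_2,\dots,e_k]$-linear combination of sums of the form \eqref{eq:transfer} in which all lengths are at most $k$. Each such sum is a symmetric polynomial of degree at most $|V(H)|+(k-1)m\le km+1$.
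\end{proof}

We will evaluate near the convex set
\[
\mathcal D=\biggl\{(e_1,\dots,e_k)\in\mathbb R_{>0}^k\colon\sum_{j=2}^k(j-1)e_j=1\biggr\}.
\]
The equation defining $\mathcal D$ says that $E'(1)=E(1)$. Therefore $\mathcal D$ contains the \emph{uniform point}, at which $x_1=\dots=x_k=1/(k-1)$. At this point $X_G$ is a positive multiple of the number of proper $k$-colorings, and
\begin{equation}\label{eq:uniform}
K_\ell(i,j)=\frac{k-1}{k}\biggl(1+\frac{k\delta_{ij}-1}{(1-k)^\ell}\biggr)\ge\frac12,
\qquad\text{unless $\ell=1$ and $i=j$}.
\end{equation}

\begin{lemma}\label{lem:limit}
At every point of $\mathcal D$, we have the following.
\begin{enumerate}
\item The numbers $a_{\ell r}$ are bounded independently of $\ell$.
\item Let $\psi_i=1/(1+x_i)$ and $\varphi=\sum_ix_i\psi_i^2$. Then $\varphi>0$, and $K_\ell(i,j)$ tends to
\[
K_\infty(i,j)=\psi_i\psi_j/\varphi\qquad\text{as $\ell\to\infty$}.
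\]
\end{enumerate}
\end{lemma}
\begin{proof}
The number $1$ is a root of $\chi$, and it is simple since $\sum_jj(j-1)e_j\ne0$. If $\chi(z)=0$ and $|z|\ge1$, then $\sum_j(j-1)e_jz^{-j}=1$. This forces $z^{-2}=z^{-3}=1$, and so $z=1$. Thus the powers of any matrix with characteristic polynomial $\chi$ converge to its spectral projection for the eigenvalue $1$, which has rank one.

(1) Apply this observation to multiplication by $z$ on $\mathbb R[z]/(\chi)$.

(2) We have $x_i\ne0$ because $e_k>0$, and $x_i\ne-1$ because $E(1)>0$. From $E'(1)=E(1)$ we get $\sum_ix_i\psi_i=1$. Differentiating $tE'(t)/E(t)$ at $t=1$ gives $\varphi=E''(1)/E(1)>0$. Let $\psi$ be the column vector with entries $\psi_i$. Then $(M\psi)_i=1-x_i\psi_i=\psi_i$. Since $A$ and $D$ are symmetric, it follows that $\psi^{\mathsf T}DM=\psi^{\mathsf T}D$. Hence $M^\ell\to\psi\psi^{\mathsf T}D/\varphi$, and it remains to note that $K_\ell=M^\ell D^{-1}$.
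\end{proof}

We need one more preparation, a Kempe chain estimate. Let $G$ be connected, and let $B\ne\emptyset$ be its set of branch vertices. Each component of $G-B$ is a path, joined to $B$ by one or two edges at its ends. We call these components \emph{threads}. For a proper $k$-coloring $\kappa$ of the induced subgraph $G[B]$, let $\mathbb E_\kappa$ denote the average over all proper $k$-colorings of $G$ that extend $\kappa$. Let $N_c$ be the number of vertices of color $c$.

\begin{lemma}\label{lem:Kempe}
Suppose that $k\ge4$ and $|B|\le s$. Let $v\in B$ and $i=\kappa(v)$, and let $j$ be a color that $\kappa$ does not use. Then
\[
\mathbb E_\kappa[N_j-N_i]\ge\frac{\deg v-s}{2k^2}-s.
\]
\end{lemma}
\begin{proof}
The vertices in $B$ contribute at least $-s$ to $N_j-N_i$. By a \emph{run} we mean a maximal subpath of a thread whose vertices all have color $i$ or $j$. Call a run \emph{anchored} if it is adjacent to a vertex of $B$ of color $i$.

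No vertex of $B$ has color $j$. Thus exchanging $i$ and $j$ on all runs that are not anchored is an involution on the extensions of $\kappa$, and these runs contribute $0$ on average. An anchored run alternates in color and has an end of color $j$, so its contribution is nonnegative.

Now consider a thread with an end $u$ adjacent to $v$. Let $u'$ be the neighbor of $u$ in the thread, if there is one. Fix the colors of all vertices other than $u$ and $u'$. There are at most $k^2$ proper ways to finish the coloring. Since $k\ge4$, at least one of them gives $u$ the color $j$ and gives $u'$ a color outside $\{i,j\}$. In that case $u$ alone is an anchored run, and it contributes $1$. So the anchored runs of this thread contribute at least $k^{-2}$ on average. The number of threads adjacent to $v$ is at least $(\deg v-s)/2$, which proves the lemma.
\end{proof}

We are now ready for the main result.

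\begin{theorem}\label{thm:degree}
For every integer $s\ge1$ there is a constant $C$ such that every connected $e$-positive graph with at most $s$ branch vertices has maximum degree at most $C$.
\end{theorem}
\begin{proof}
Suppose not. Then there is a sequence of connected $e$-positive graphs $G$, each with at most $s$ branch vertices, whose maximum degrees $\Delta$ tend to infinity. Passing to a subsequence and relabeling, we may assume that they share the set $B$ of branch vertices, the graph $G[B]$, and a vertex $v\in B$ of degree $\Delta$. Every segment has an end in $B$, so $G$ has at most $s\Delta$ segments, and at most $s\Delta$ threads. Take $k=s+3$ and $\omega=\exp(2\pi\sqrt{-1}/k)$. All implied constants below depend on $s$ only, unless stated otherwise.

First, we move away from the uniform point so that only $e_1$ changes. By the implicit function theorem, there is an analytic function $f(\zeta)=1+\zeta+O(\zeta^2)$ near $0$ such that $f=1+\zeta f^{(k-1)/k}$. For small $\zeta\ne0$, the $k$ numbers $f(\omega^c\zeta)$ are distinct, and so they are the roots of $(z-1)^k-\zeta^kz^{k-1}$. Put
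\[
x_c(\zeta)=\frac{f(\omega^c\zeta)}{k-1}\qquad(1\le c\le k).
\]
Along this curve, $e_2,\dots,e_k$ keep their values at the uniform point, while
\[
e_1(\zeta)=e_1(0)\bigl(1+\zeta^k/k\bigr).
\]
Write $X(\zeta)$ for the value of $X_G$ on the curve. It is positive at $\zeta=0$, since $G$ is $k$-colorable. By $e$-positivity and Lemma~\ref{lem:deg}, it is a polynomial in $e_1(\zeta)$ with nonnegative coefficients and degree at most $ks\Delta+1$. Hence
\[
\biggl|\frac{X(\zeta)}{X(0)}-1\biggr|\le\bigl(1+|\zeta|^k/k\bigr)^{ks\Delta+1}-1.
\]
Since $k\ge2$, we obtain
\begin{equation}\label{eq:flat}
\frac{X(\xi/\Delta)}{X(0)}\longrightarrow1\qquad\text{for every fixed $\xi\in\mathbb C$}.
\end{equation}

Next, we compute the same limit from the colorings. We have $X=\sum_\kappa Z_\kappa$, where $\kappa$ runs over the proper $k$-colorings of $G[B]$, and
\[
Z_\kappa=\prod_{b\in B}x_{\kappa(b)}\prod_{\text{threads }T}F_{T,\kappa}.
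\]
If $T$ is joined to $B$ by two edges, which end in vertices of colors $i$ and $j$, then $F_{T,\kappa}=K_{|T|+1}(i,j)$. If it is joined by one edge, which ends in a vertex of color $i$, then $F_{T,\kappa}=\sum_jK_{|T|}(i,j)x_j$. In both cases $F_{T,\kappa}(0)\ge1/2$ by \eqref{eq:uniform}.

The numbers $a_{\ell r}$ are constant along our curve. By \eqref{eq:CH} and Lemma~\ref{lem:limit}~(1), the functions $F_{T,\kappa}(\zeta)$ are therefore analytic and uniformly bounded on a fixed disc about $0$, whatever the length of $T$. Cauchy's estimates give, on a smaller fixed disc,
\[
\log\frac{F_{T,\kappa}(\zeta)}{F_{T,\kappa}(0)}=\beta_{T,\kappa}\,\zeta+O(|\zeta|^2),\qquad\text{with }\beta_{T,\kappa}=O(1).
\]
The factors $x_{\kappa(b)}(\zeta)$ have expansions of the same kind. Adding these $O(\Delta)$ expansions, we find
\begin{equation}\label{eq:Z}
\log\frac{Z_\kappa(\zeta)}{Z_\kappa(0)}=\Delta W_\kappa\,\zeta+O(\Delta|\zeta|^2),\qquad\text{with }W_\kappa=O(1).
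\end{equation}
To identify $W_\kappa$, recall that $Z_\kappa$ is the sum of $\prod_cx_c^{N_c}$ over all extensions of $\kappa$, and that $x_c'(0)/x_c(0)=\omega^c$. Thus
\begin{equation}\label{eq:W}
W_\kappa=\frac1\Delta\sum_{c=1}^k\omega^c\,\mathbb E_\kappa[N_c].
\end{equation}

Let $p_\kappa=Z_\kappa(0)/X(0)$. Along a further subsequence, all $p_\kappa$ and $W_\kappa$ converge, say to $p_\kappa^*$ and $W_\kappa^*$. By \eqref{eq:flat} and \eqref{eq:Z},
\[
\sum_\kappa p_\kappa^*\exp(\xi W_\kappa^*)=1\qquad\text{for all $\xi\in\mathbb C$}.
\]
The numbers $p_\kappa^*$ are nonnegative, and exponential functions with distinct exponents are linearly independent. Consequently $W_\kappa^*=0$ whenever $p_\kappa^*>0$.

Finally, choose $\kappa$ with $p_\kappa^*>0$. Let $i=\kappa(v)$, and let $j$ be a color not used by $\kappa$; it exists since $k>s$. Let $\kappa'$ be obtained from $\kappa$ by exchanging $i$ and $j$. By symmetry $p_{\kappa'}=p_\kappa$, and so $W_\kappa^*=W_{\kappa'}^*=0$. On the other hand, \eqref{eq:W} gives
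\[
W_{\kappa'}-W_\kappa=\frac{\omega^i-\omega^j}{\Delta}\,\mathbb E_\kappa[N_j-N_i].
\]
By Lemma~\ref{lem:Kempe}, we infer that $|W_{\kappa'}^*-W_\kappa^*|\ge|\omega^i-\omega^j|/(2k^2)>0$. This contradiction proves the theorem.
\end{proof}

The proof used only the coefficients of those $e_\lambda$ whose parts are at most $s+3$.

We turn to long edges. Let $H$ be a connected multigraph, and let $\Gamma$ be a connected bipartite subgraph of $H$ with color classes $V_+$ and $V_-$. A \emph{spoke} of $\Gamma$ is an edge of $H$ that is not in $\Gamma$ but has at least one end in $\Gamma$. Define the \emph{imbalance} of $\Gamma$ to be
\[
\iota(\Gamma)=\biggl|\sum_{v\in V_+}(\deg_Hv-2)-\sum_{v\in V_-}(\deg_Hv-2)\biggr|.
\]
When $\Gamma=H$, the condition $\iota(\Gamma)\le2$ says that the two color classes differ in size by at most $1$. This is a known necessary condition for $e$-positivity, which follows from \cite[Proposition~1.5]{Sta98}. The next theorem is a local version of it.

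\begin{theorem}\label{thm:balance}
If $\iota(\Gamma)\ge3$, then there is an integer $L$ with the following property. No subdivision of $H$ in which the edges of $\Gamma$ have length $1$ and the spokes have length at least $L$ is $e$-positive, whatever the lengths of the other edges.
\end{theorem}
\begin{proof}
Suppose not. Then there is a sequence of $e$-positive subdivisions $G$ in which the edges of $\Gamma$ have length $1$ and the lengths of the spokes tend to infinity. We may assume that the length of every other edge is constant or tends to infinity. Take $k=|V(H)|+2$.

By Lemma~\ref{lem:limit}~(2), the functions $X_G$ converge pointwise on $\mathcal D$. The limit $F$ is the sum \eqref{eq:transfer}, with $K_\infty$ on each edge whose length tends to infinity. It is a symmetric rational function of $x_1,\dots,x_k$, and its denominator is a product of powers of $E(1)$ and $\varphi$. Hence $F$ is a rational function of $e_1,\dots,e_k$ with no pole on $\mathcal D$. At the uniform point, all terms of the sum are nonnegative, and those with $\kappa$ injective are positive by \eqref{eq:uniform}. So $F$ does not vanish identically on $\mathcal D$. As $\mathcal D$ is convex, $F$ does not vanish on any nonempty open subset of $\mathcal D$. We shall reach a contradiction by producing such a subset.

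Fix $e_2,\dots,e_k$. By Lemma~\ref{lem:deg}, the functions $X_G$ are polynomials in $e_1$ of bounded degree, and their coefficients are nonnegative. The same then holds for their pointwise limit $F$. Therefore, if $F$ vanishes for one value $e_1>0$, it vanishes for all.

Since $K_\infty$ has rank one, the sum defining $F$ splits along the spokes. We obtain $F=\Phi\Psi$, where $\Psi$ is finite on $\mathcal D$ and
\[
\Phi=\sum_{\kappa}\prod_{v\in V(\Gamma)}x_{\kappa(v)}\,\psi_{\kappa(v)}^{\,d_v}.
\]
Here $\kappa$ runs over the proper $k$-colorings of $\Gamma$, and $d_v=\deg_Hv-\deg_\Gamma v$. The function $\Phi$ is a real polynomial in $e_1,\dots,e_k$ divided by a power of $E(1)$. In particular, it is real and continuous on the closure of $\mathcal D$.

For $0<\theta<\pi/2$, we evaluate $\Phi$ at the boundary point $(2\cos\theta,1,0,\dots,0)$. There
\[
x_{1,2}=\exp(\pm\theta\sqrt{-1}),\qquad
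\psi_{1,2}=\frac{\exp(\mp\theta\sqrt{-1}/2)}{2\cos(\theta/2)},\qquad
x_3=\dots=x_k=0.
\]
Only the two colorings of $\Gamma$ with the colors $1$ and $2$ contribute. Every edge of $\Gamma$ has one end in each color class, so
\[
\biggl|\sum_{v\in V_+}(d_v-2)-\sum_{v\in V_-}(d_v-2)\biggr|=\iota(\Gamma).
\]
It follows that
\[
\Phi=\frac{2\cos\bigl(\iota(\Gamma)\,\theta/2\bigr)}{\bigl(2\cos(\theta/2)\bigr)^{\sum_vd_v}}.
\]
Since $\iota(\Gamma)\ge3$, this takes opposite signs at two values $\theta_1,\theta_2\in(0,\pi/2)$.

By continuity, there is a neighborhood $U$ of $(1,0,\dots,0)$ such that, for all points of $\mathcal D$ with $(e_2,\dots,e_k)\in U$, the function $\Phi$ has opposite signs at $e_1=2\cos\theta_1$ and at $e_1=2\cos\theta_2$. For each such $(e_2,\dots,e_k)$, it therefore vanishes at some $e_1>0$. Then $F$ vanishes at that value, and hence for all $e_1>0$. So $F$ vanishes on a nonempty open subset of $\mathcal D$, which is the desired contradiction.
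\end{proof}

\begin{corollary}\label{cor:five}
Let $v$ be a vertex of degree at least $5$ in a connected multigraph $H$. If a subdivision of $H$ gives sufficiently large lengths to all edges at $v$, then it is not $e$-positive. The number $5$ cannot be replaced by $4$.
\end{corollary}
\begin{proof}
The single vertex $v$ has imbalance $\deg v-2\ge3$, so Theorem~\ref{thm:balance} applies. If $H$ consists of two loops at $v$, then $\deg v=4$, and every subdivision of $H$ is $e$-positive by Proposition~\ref{prop:glue}.
\end{proof}

Combining the two theorems makes the threshold uniform.

\begin{corollary}\label{cor:structure}
For every $s\ge1$, the connected $e$-positive graphs with at most $s$ branch vertices fall into finitely many homeomorphism types. Moreover, there is a constant $C$ such that, in each of these graphs, every vertex of degree at least $5$ is an end of a segment of length at most $C$.

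In particular, there is an absolute constant $C$ such that an $e$-positive generalized theta graph has at most $C$ paths, and has a path of length at most $C$ as soon as it has five paths.
\end{corollary}
\begin{proof}
Paths and cycles may be ignored. Theorem~\ref{thm:degree} bounds the number of segments of the remaining graphs, so they are subdivisions of finitely many multigraphs. Apply Corollary~\ref{cor:five} to each vertex of degree at least $5$ in each of these multigraphs. The last assertion is the case $s=2$.
\end{proof}

We close this section by showing that Proposition~\ref{prop:Wol} detects none of this, even for $s=2$. That a separating pair of vertices may leave many components in this setting is due to~\cite{BFPW14}. We include a short construction because we want all components to be long paths.

\begin{proposition}\label{prop:AP}
For all positive integers $d$ and $L$, some generalized theta graph with $d$ paths, each of length at least $L$, has a connected partition of every type.
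\end{proposition}
\begin{proof}
Let $G_1$ be a path of length $L$ with ends $u$ and $v$. Given $G_d$ of order $n_d$, obtain $G_{d+1}$ by adding a new path from $u$ to $v$ with $t_d=n_d^3\cdot n_d!$ inner vertices. Denote the path formed by these inner vertices by $P$.

We claim that for every $p\ge1$, the graph $G_d$ has a connected partition in which the set containing $u$ has size at most $p$ and all other sets have size $p$. This is clear for $G_1$. Assume it for $G_d$. If $p\le n_d$, then $p$ divides $t_d$, and we partition $P$ on its own. If $p\ge n_{d+1}$, one set suffices. Otherwise, write $n_{d+1}=qp+r$ with $q\ge1$ and $1\le r\le p$. Then $r<t_d$, because $p>n_d$. Take $u$ together with the first $r-1$ vertices of $P$. What remains is the connected graph $G_d-u$, which has fewer than $p$ vertices, with a path attached at $v$. Extend $G_d-u$ along this path to a set of size $p$, and cut the rest into consecutive sets of size $p$. This proves the claim.

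The path $G_1$ has connected partitions of all types. Now let $\lambda\vdash n_{d+1}$. If $\lambda$ has a part of size at least $n_d$, let this part cover $G_d$ and an initial piece of $P$, and place the other parts along $P$. Otherwise $\lambda$ has more than $n_d^2$ parts, all less than $n_d$, so some part $p$ occurs at least $n_d$ times. Partition $G_d$ as in the claim, extend the set containing $u$ along $P$ to size $p$, and place the unused parts along the rest of $P$.
\end{proof}

\section{A linear bound conjecture}\label{sec:conj}

Let $\Delta(s)$ be the largest degree that occurs in a connected $e$-positive graph with at most $s$ branch vertices. It is finite by Theorem~\ref{thm:degree}. Attaching a cycle to a vertex of the complete graph on $s\ge3$ vertices shows that $\Delta(s)\ge s+1$, by Proposition~\ref{prop:glue}. We expect this to be the right order of growth.

\begin{conjecture}\label{conj:linear}
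We have $\Delta(s)=O(s)$.
\end{conjecture}

Theorem~\ref{thm:degree} bounds the number of components left by deleting $s$ vertices from a connected $e$-positive graph, provided that these $s$ vertices include all branch vertices. For $s=1$, the theorem of Tom~\cite{Tom24} gives such a bound with no proviso. We do not know whether the proviso can be dropped for $s\ge2$. Our argument does not extend as it stands, because Lemma~\ref{lem:deg} no longer bounds the degree in $e_1$ in terms of the number of components when these components are arbitrary graphs.

\end{document}
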